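\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\Aut{{\rm Aut}}
\newcommand\GL{{\rm GL}}
\newcommand\Th{{\rm Th}}
\newcommand\Zz{{\mathbb Z}}

\begin{document}

\title[Profinite groups]{Profinite groups with NIP or NTP$_2$ theory are virtually pronilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60; Secondary 20E18, 03C45}
\keywords{profinite group, NIP theory, NTP$_2$ theory, coprime action}

\begin{abstract}
We prove that a profinite group whose theory, in the pure language of groups, is NTP$_2$ has an open normal subgroup which is the direct product of an abelian group and finitely many pro-$p$ groups. This applies in particular when the theory is NIP or simple. It supplies a version, with no fullness assumption, of a structure theorem of Macpherson and Tent, and answers negatively their question whether a certain profinite group of finite rank has an NIP presentation. For profinite groups whose Sylow subgroups have finite rank, the conclusion characterises both NIP and NTP$_2$. We also bound the Fitting height of the soluble radical in any NTP$_2$ class of finite groups.
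\end{abstract}

\maketitle

\parskip 1mm

\section{Introduction}

This paper concerns profinite groups $G$ whose first order theory is tame. There are two ways to view $G$ as a structure. One is as a pure group, and $\Th(G)$ will always mean the theory in the language of groups. The other, introduced by Macpherson and Tent in \cite{mt2}, adds a second sort indexing a uniformly definable family of open subgroups which is a neighbourhood basis of the identity. Such a {\em 2-sorted presentation} is {\em full} if the family contains every open subgroup.

The main theorem of \cite{mt2} says that the full presentation of $G$ is NIP, or equivalently NTP$_2$, exactly when $G$ is virtually a direct product of finitely many compact $p$-adic analytic groups, for distinct primes $p$ (see also \cite[Section 7]{ct}). Fullness is a strong hypothesis, as it makes all subgroups of all finite quotients uniformly definable. For an arbitrary NIP presentation it is shown in \cite[Proposition 5.1]{mt2}, using the work on finite groups in \cite{mt1}, that $G$ is virtually prosoluble. The problem of finding some version of the main theorem without fullness is described there as difficult, and is left open.

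One test case is proposed in \cite[Example 1.4]{mt2}. Take a prime $p$ and distinct primes $q_i$ with $p^i\mid q_i-1$, and let
\begin{equation}\label{test}
W=\Big(\prod_{i\geq 1} C_{q_i}\Big)\rtimes \Zz_p,
\end{equation}
where $\Zz_p$ acts on $C_{q_i}$ through its quotient of order $p^i$. This group is metabelian of finite rank, but is not virtually pronilpotent. The question is whether it has any NIP presentation.

We work with NTP$_2$ throughout. By an {\em $n$-array} for a formula $\phi(\bar x,\bar y)$ in a structure $M$ we mean an $n\times n$ array of sets $\phi(M,\bar b_{ij})$ such that the sets in each row are pairwise disjoint, while any $n$ sets chosen one from each row have a common element. If $\phi$ has an $n$-array for every $n$, then by compactness it has the {\em tree property of the second kind}, TP$_2$. A theory is {\em NTP$_2$} if no formula has TP$_2$. All NIP theories and all simple theories are NTP$_2$, and the condition passes to reducts; see \cite{chernikov}.

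Our main result removes fullness, and indeed the second sort altogether.

\begin{theorem}\label{main}
Let $G$ be a profinite group such that $\Th(G)$ is NTP$_2$. Then $G$ has an open normal subgroup
$$N=P_1\times\cdots\times P_t\times A,$$
where $P_i$ is a pro-$p_i$ group, the primes $p_1,\ldots,p_t$ are distinct, and $A$ is abelian of order coprime to $p_1\cdots p_t$. In particular, $G$ is virtually pronilpotent.
\end{theorem}

Conversely, the direct product of an abelian profinite group and finitely many NIP pro-$p$ groups is NIP. So, up to finite index, the theorem gives the exact restriction on how different primes can interact. It does not describe the individual factors $P_i$, and we do not classify NIP pro-$p$ groups here. Since the pure group is interpretable in every 2-sorted presentation, we have at once the following.

\begin{corollary}\label{twosorted}
The conclusion of Theorem~\ref{main} holds for every profinite group with an NTP$_2$ presentation, full or not. The group $W$ of (\ref{test}) has no NTP$_2$ presentation, and hence no NIP presentation.
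\end{corollary}

When the Sylow subgroups have finite rank we obtain a complete answer.

\begin{corollary}\label{finrank}
Let $G$ be a profinite group in which each Sylow subgroup has finite rank. Then the following are equivalent.

(i) $\Th(G)$ is NIP.

(ii) $\Th(G)$ is NTP$_2$.

(iii) $G$ is virtually pronilpotent, and its Sylow $p$-subgroups are abelian for all but finitely many primes $p$.
\end{corollary}

The obstacle in the pure language is that neither the finite quotients nor the closed subgroups of $G$ need be interpretable. We therefore need arrays which are built inside a convenient closed subgroup, but whose rows remain disjoint in $G$. They come from coprime action, in two ways. Define the {\em coprime rank} of $G$ to be the supremum of those $d$ for which $G$ has a finite section $Q\rtimes E$, where $E$ is an elementary abelian $p$-group of rank $d$, for some prime $p$, acting faithfully on a nilpotent $p'$-group $Q$. Here a {\em finite section} is a group $H/K$ with $H$ closed in $G$ and $K$ open and normal in $H$.

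\begin{proposition}\label{rank}
A profinite group with NTP$_2$ theory has finite coprime rank.
\end{proposition}

\begin{proposition}\label{cyclic}
Let $G$ be a profinite group, let $Q$ be a closed pronilpotent subgroup, and let $a\in N_G(Q)$. Suppose that $\overline{\langle a\rangle}$ and $Q$ have coprime orders, and that no positive power of $a$ centralises $Q$. Then $\Th(G)$ has TP$_2$.
\end{proposition}

These are proved in Sections 2 and 3, and are combined in Section 4 to give Theorem~\ref{main}. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. In a profinite group, generation is meant topologically, and $F(K)$ denotes the largest closed normal pronilpotent subgroup of $K$. We shall use the following two collections of classical facts. For finite groups the first is in \cite[Chapter 8]{ks}, with (iv), which is Thompson's critical subgroup theorem, in \cite[Theorem 5.3.11]{gor}. The profinite case follows by taking inverse limits.

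\begin{theorem}[Coprime action]\label{coprime}
Let the profinite group $E$ act continuously on a pronilpotent group $Q$ of coprime order.

(i) If $M$ is a closed normal $E$-invariant subgroup of $Q$, then $C_{Q/M}(E)=C_Q(E)M/M$. In particular, if $E$ centralises $M$ and $Q/M$ then it centralises $Q$.

(ii) $[[Q,E],E]=[Q,E]$, and if $Q$ is abelian then $Q=C_Q(E)\times[Q,E]$.

(iii) If $E$ is a non-trivial finite elementary abelian group, then $Q$ is generated by the groups $C_Q(B)$, where $B$ ranges over the maximal subgroups of $E$.

(iv) If $Q$ is finite and $E$ acts faithfully, then $E$ acts faithfully on some characteristic subgroup of $Q$ of class at most $2$.
\end{theorem}

\begin{theorem}\label{facts}
(i) \cite[Section 2.8]{rz} Let $K\leq R$ be closed normal subgroups of a profinite group $H$, with $K$ contained in the Frattini subgroup $\Phi(H)$. If $R/K$ is pronilpotent then so is $R$.

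(ii) \cite[III.4]{huppert} If $K$ is a finite soluble group, then $F(K)/\Phi(K)$ is a direct product of elementary abelian groups, and $K/F(K)$ acts faithfully on it.

(iii) \cite[Chapter 3]{wehr} The derived length of a soluble linear group of degree $r$ is bounded in terms of $r$ alone.

(iv) There is a function $r(d)$, independent of $p$, such that if the elementary abelian subgroups of a finite $p$-group have rank at most $d$, then all its subgroups can be generated by $r(d)$ elements.
\end{theorem}

Part (iv) follows by applying \cite[Lemma 5]{roseblade} to a maximal abelian normal subgroup. We also use the Odd Order Theorem, the Baer--Suzuki Theorem, and the solubility of the outer automorphism groups of finite simple groups. The last of these is our only appeal to the classification.

Section 5 contains the proof of Corollary~\ref{finrank}, together with applications to profinite completions of linear groups and to classes of finite groups.

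\section{Proof of Proposition~\ref{rank}.}

We use the two formulas
$$\phi_1(x;y,z):\ [x,y]=z,\qquad\qquad \phi_2(x;y,z):\ \exists u\,([x,y]=z^u).$$
The next lemma adapts the observation, from Claim 1 in Section 2 of \cite{mt1}, that many commuting non-abelian factors give the independence property. Related constructions of TP$_2$ arrays from independent subgroups appear in \cite{cks} and \cite[Section 4]{mt2}.

\begin{lemma}\label{blocks}
Let $H_1,\ldots,H_n$ be subgroups of a group $G$. Suppose that $e_i\in G$ normalises $H_i$ and centralises $H_k$ for all $k\neq i$, and put $Y_i:=\{[x,e_i]:x\in H_i\}$.

(i) If the $H_i$ commute pairwise and $|Y_i|\geq n$ for all $i$, then $\phi_1$ has an $n$-array in $G$.

(ii) If each $Y_i$ meets at least $n$ conjugacy classes of $G$, then $\phi_2$ has an $n$-array in $G$.
\end{lemma}

\begin{proof}
Choose $c_{i1},\ldots,c_{in}\in Y_i$, distinct in case (i) and pairwise non-conjugate in case (ii), and use the parameters $(e_i,c_{ij})$. The sets in a row are then disjoint. If $x_i\in H_i$ for each $i$, we have
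$$[x_1\cdots x_n,e_i]=[x_i,e_i]^{x_{i+1}\cdots x_n}.$$
This is conjugate to $[x_i,e_i]$, and in case (i) is equal to it. So every choice of one set from each row has a common element.
\end{proof}

{\em Proof of Proposition~\ref{rank}.} We prove the following more precise statement.

\smallskip

$(*)$ If a profinite group $G$ has coprime rank at least $m:=2n^3$, then $\phi_1$ or $\phi_2$ has an $n$-array in $G$.

\smallskip

{\em Claim 1.} For some prime $p$ there are a closed pronilpotent pro-$p'$ subgroup $Q$ of $G$ and an elementary abelian $p$-group $E\leq\Aut(Q)$ of rank $m$, each element of which is induced by conjugation in $G$.

{\em Proof of Claim.} Let $H/K\cong \bar Q\rtimes\bar E$ be a section as in the definition of coprime rank, with $\bar E$ a $p$-group of rank $m$. By compactness and Zorn's Lemma, $K$ has a minimal closed supplement in $H$. Replacing $H$ by this supplement, and $K$ by its intersection with it, we may suppose that $K\leq\Phi(H)$. By Theorem~\ref{facts}(i) the preimage $R$ of $\bar Q$ is pronilpotent. Write $R=Q\times R_p$, with $R_p$ the Sylow $p$-subgroup. Then $Q$ is normal in $H$ and maps onto $\bar Q$. If $P$ is a Sylow $p$-subgroup of $H$, then $P/R_p\cong\bar E$ acts on $Q$. The action is faithful, since it is faithful on $\bar Q$.

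\smallskip

We use the same letter for an element of $E$ and for some element of $G$ inducing it.

\smallskip

{\em Claim 2.} Suppose that an elementary abelian $p$-group $E_0$ of rank $d\geq1$ acts faithfully and continuously on a pronilpotent pro-$p'$ group $Q_0$. Then there are a basis $\epsilon_1,\ldots,\epsilon_d$ of $E_0$ and non-trivial closed $E_0$-invariant subgroups $X_1,\ldots,X_d$ of $Q_0$ such that $[X_j,\epsilon_j]=X_j$, and $[X_j,\epsilon_k]=1$ for $k\neq j$.

{\em Proof of Claim.} Let $\mathcal B$ be the set of maximal subgroups $B$ of $E_0$ such that $E_0$ acts non-trivially on $C_{Q_0}(B)$. An element of $E_0$ lying in every member of $\mathcal B$ centralises $C_{Q_0}(B)$ for every maximal subgroup $B$, so is trivial by Theorem~\ref{coprime}(iii). Hence there are $B_1,\ldots,B_d\in\mathcal B$ with trivial intersection. Choose a basis with $\epsilon_k\in B_j$ if and only if $k\neq j$, and put $X_j:=[C_{Q_0}(B_j),\epsilon_j]$. The claim now follows from Theorem~\ref{coprime}(ii).

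\smallskip

Apply Claim 2 to $E$ and $Q$. For $J\subseteq\{1,\ldots,m\}$, let $H_J$ be the closed subgroup generated by the $X_j$ with $j\in J$, and put $e_J:=\prod_{j\in J}\epsilon_j$. Then $[H_J,e_J]=H_J$, and $e_J$ centralises $H_{J'}$ whenever $J\cap J'=\emptyset$.

\smallskip

{\em Claim 3.} If $H_J$ is infinite, then $\{[x,e_J]:x\in H_J\}$ meets infinitely many conjugacy classes of $G$.

{\em Proof of Claim.} Write $L=H_J$ and $e=e_J$. We first show that $C_L(e)$ is not open in $L$. Otherwise it contains an open normal subgroup $U$ of $L$. For $u\in U$ and $x\in L$ we have $u^{x^e}=(u^x)^e=u^x$, so $L=[L,e]$ centralises $U$. Thus $L$ is centre-by-finite, and $L'$ is finite by Schur's Theorem. The endomorphism $x\mapsto[x,e]$ of $L/L'$ is surjective and has open kernel. Hence $L$ is finite, a contradiction.

So every open normal subgroup $N$ of $G$ contains some $x\in L$ with $[x,e]\neq1$, and then $[x,e]\in N$. As any finite union of non-identity conjugacy classes of $G$ is disjoint from some such $N$, the claim follows.

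\smallskip

{\em Claim 4.} If $|J|=2n^2$ and $H_J$ is finite, then $\phi_1$ has an $n$-array in $G$.

{\em Proof of Claim.} The group $E_J:=\langle\epsilon_j:j\in J\rangle$ acts faithfully on $H_J$, and so, by Theorem~\ref{coprime}(iv), on a characteristic subgroup $C$ of class at most $2$. If the kernel of $E_J$ on $Z(C)$ has rank at least $n^2$, let $E_0$ be a subgroup of this kernel of rank $n^2$, and put $Q_0:=C$. Otherwise let $E_0\leq E_J$ have rank $n^2$ and act faithfully on $Q_0:=Z(C)$. In both cases $Q_0$ has class at most $2$, and $E_0$ acts faithfully on $Q_0$ and trivially on $Q_0'$.

Apply Claim 2 to $E_0$ and $Q_0$, and call the resulting basis $\delta_1,\ldots,\delta_{n^2}$ and the subgroups $V_1,\ldots,V_{n^2}$. If $j\neq k$, $x\in V_j$ and $y\in V_k$, then
$$[x,y]=[x,y]^{\delta_j}=[x^{\delta_j},y].$$
Commutation in $Q_0$ is bilinear, so $y$ commutes with $[x,\delta_j]$. Since $V_j=[V_j,\delta_j]$, the groups $V_j$ commute pairwise.

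Choose $x_j\in V_j$ with $c_j:=[x_j,\delta_j]\neq1$. If $\delta_j$ fixed $c_j$ we would have $x_j=x_j^{\delta_j^p}=x_jc_j^p$, which is impossible in a $p'$-group. As $\delta_j$ does fix $c_k$ for $k\neq j$, the $c_j$ are distinct. Now divide $\{1,\ldots,n^2\}$ into $n$ sets $I_1,\ldots,I_n$ of size $n$. Lemma~\ref{blocks}(i) applies to the groups $\prod_{j\in I_i}V_j$ and the elements $\prod_{j\in I_i}\delta_j$, because the $i$th set of commutators contains $c_j$ for each $j\in I_i$.

\smallskip

To finish, partition $\{1,\ldots,m\}$ into sets $J_1,\ldots,J_n$ of size $2n^2$. If some $H_{J_i}$ is finite we use Claim 4. If all are infinite, then by Claim 3 and Lemma~\ref{blocks}(ii), $\phi_2$ has an $n$-array. This proves $(*)$. If the coprime rank were infinite, one of the two formulas would have $n$-arrays for arbitrarily large $n$, and so would have TP$_2$. \hfill$\Box$

\section{A coprime automorphism of infinite order gives TP$_2$}

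Here we prove Proposition~\ref{cyclic}, using the formula
$$\theta(x;h,g):\ \exists u\,\exists v\,\big([u,h]=1\ \wedge\ x=u\,[v,g]\big).$$
To see its purpose, suppose that $h$ acts coprimely on a finite abelian group $M$, and that $g$ is a power of $h$. By Theorem~\ref{coprime}(ii),
\begin{equation}\label{split}
M=C_M(h)\times[C_M(g),h]\times[M,g].
\end{equation}
With quantifiers restricted to $M$, the formula says that the middle component of $x$ is trivial. As $h,g$ move along a sequence of successive powers, these conditions are independent of each other. The following lifting lemma carries this over to pronilpotent groups.

\begin{lemma}\label{lift}
Let $Q$ be a closed pronilpotent subgroup of a profinite group $G$, normalised by an element $a$ such that $\overline{\langle a\rangle}$ and $Q$ have coprime orders. Let
$$h_0,\ g_0,\ h_1,\ g_1,\ \ldots,\ h_{n-1},\ g_{n-1}$$
be powers of $a$, each term after the first being a power of the preceding one. Put
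$$D_i:=\{u\,[v,g_i]:u\in C_Q(h_i),\ v\in Q\}.$$
Let $M$ be an open normal $a$-invariant subgroup of $Q$, and suppose that $x\in D_iM$ for all $i$. Then $xM$ meets $\bigcap_iD_i$.
\end{lemma}

\begin{proof}
By Theorem~\ref{coprime}(i), the image of $D_i$ in a quotient of $Q$ by a closed normal $a$-invariant subgroup is the set defined in the same way in that quotient. The $D_i$ are compact, and the open normal $a$-invariant subgroups of $Q$ form a neighbourhood basis of the identity. So by compactness it suffices to treat a finite nilpotent group $Q$ with a coprime automorphism $a$. Working down the series $M\geq[M,Q]\geq[M,Q,Q]\geq\cdots$, we may also suppose that $M$ is central in $Q$.

For $z\in M$ we now have $[vz,g_i]=[v,g_i][z,g_i]$, so $D_i$ is invariant under multiplication by
$$L_i:=C_M(h_i)\times[M,g_i].$$
Put $M_i:=[C_M(g_i),h_i]$. By (\ref{split}), $M=L_i\times M_i$, so there is $z_i\in M_i$ with $xz_i\in D_i$. If $j<i$ then $h_i$ is a power of $g_j$, so $M_j\leq C_M(g_j)\leq C_M(h_i)$. If $j>i$ then $h_j$ is a power of $g_i$, so $M_j\leq[M,h_j]\leq[M,g_i]$. Thus $z_j\in L_i$ whenever $j\neq i$, and $xz_0\cdots z_{n-1}$ lies in every $D_i$.
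\end{proof}

{\em Proof of Proposition~\ref{cyclic}.} We define open normal subgroups $N_0\geq N_1\geq\cdots$ of $G$ and positive powers $a_k\in N_k$ of $a$. Start with $N_0=G$ and $a_0=a$. As $a_k$ does not centralise $Q$, we may choose $N_{k+1}\leq N_k$ with $[Q,a_k]\not\leq N_{k+1}$; then put $a_{k+1}:=a_k^{|G:N_{k+1}|}$. Write $Q_k:=Q\cap N_k$. Thus $a_k$ acts trivially on $Q/Q_k$ and non-trivially on $Q/Q_{k+1}$.

For $k\leq l$ let $\Theta(k,l)$ be the subset of $G$ defined by $\theta(x;a_k,a_l)$, the quantifiers now ranging over all of $G$. Since $C_G(a_k)\leq C_G(a_{k+1})$, the sets $\Theta(k,l)$ increase with $k$. Also $[v,a_l]\in N_l$ for every $v\in G$, so
\begin{equation}\label{absolute}
x\in\Theta(k,l)\ \Longrightarrow\ [x,a_k]\in N_l.
\end{equation}

Fix $n$. For $0\leq i<n$, let the $i$th row consist of the $n$ sets
$$\Theta(k+1,(i+1)n)\setminus\Theta(k,(i+1)n),\qquad in\leq k<(i+1)n.$$
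These are defined by instances of the single formula $\theta(x;h',g)\wedge\neg\theta(x;h,g)$, and the sets in a row are pairwise disjoint.

Choose one set from each row, given by $k=k_i$ say. Put $h_i:=a_{k_i+1}$ and $g_i:=a_{(i+1)n}$. These elements satisfy the hypothesis of Lemma~\ref{lift}. Let $D_i$ be as in that lemma, and put $D:=\bigcap_iD_i$. Then $D_i\subseteq\Theta(k_i+1,(i+1)n)$, and $N_{(i+1)n}\leq N_{k_i+1}$. So by (\ref{absolute}), the case $i=n$ of the following claim provides an element common to the chosen sets.

\smallskip

{\em Claim.} For $0\leq i\leq n$ there is $x\in D$ such that $[x,a_{k_j}]\notin N_{k_j+1}$ for all $j<i$.

{\em Proof of Claim.} For $i=0$ take $x=1$. Suppose that $x$ has been found for some $i<n$, and write $k=k_i$. By Theorem~\ref{coprime}(i), $a_k$ acts non-trivially on some factor $U/M$ of the finite series
$$Q_k\ \geq\ [Q_k,Q]Q_{k+1}\ \geq\ [Q_k,Q,Q]Q_{k+1}\ \geq\ \cdots\ \geq\ Q_{k+1}.$$
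This factor is central in $Q/M$. Choose $w\in U$ so that $wM$ is a non-trivial element of $[U/M,a_k]$. Then $a_k$ does not fix $wM$, by Theorem~\ref{coprime}(ii). Hence there is $y\in\{x,xw\}$ such that $a_k$ does not fix $yM$.

If $j<i$ then $a_k$ is a power of $g_j$, so $wM\in[U/M,g_j]$. If $j\geq i$ then $h_j\in N_{k+1}$, so $h_j$ fixes $wM$. In either case the image of $D_j$ in $Q/M$ is invariant under multiplication by the central element $wM$. So $y\in D_jM$ for all $j$, and Lemma~\ref{lift} gives $x'\in yM\cap D$.

Now $[x',a_k]\in Q\setminus M$ and $Q\cap N_{k+1}\leq M$, so $[x',a_k]\notin N_{k+1}$. Moreover $x'\in xN_k$, and $N_k\leq N_{k_j+1}$ for $j<i$, so $x'$ still satisfies the earlier conditions. This proves the claim.

\smallskip

We have found an $n$-array for every $n$, so $\Th(G)$ has TP$_2$. \hfill$\Box$

\section{Proof of Theorem~\ref{main}.}

The first lemma is well known.

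\begin{lemma}\label{faithful}
Let $K$ be a profinite group, let $F=F(K)$ and $F_2/F=F(K/F)$, and let $P$ be a Sylow $p$-subgroup of $F_2$. Then $P/O_p(F)$ acts faithfully on $O_{p'}(F)$.
\end{lemma}

\begin{proof}
The group $PF=P\,O_{p'}(F)$ is normal in $K$. The centraliser of $O_{p'}(F)$ in $P$ contains $O_p(F)$, and is a normal pro-$p$ subgroup of $PF$. So it lies in $O_p(PF)\leq O_p(K)=O_p(F)$.
\end{proof}

In the next lemma, the passage to the socle in (i) follows \cite{mt1}. The argument for (ii) is essentially the one used by Khukhro \cite{khukhro} for soluble groups with bounded centraliser chains.

\begin{lemma}\label{finite}
Let $K$ be a finite group of coprime rank at most $d$.

(i) $K$ has at most $d+d!$ non-abelian composition factors.

(ii) If $K$ is soluble, its Fitting height is bounded in terms of $d$.
\end{lemma}

\begin{proof}
(i) We may suppose that $K$ has trivial soluble radical. Its socle is then a direct product $T_1\times\cdots\times T_s$ of non-abelian simple groups, and has trivial centraliser. Each $T_i$ contains an involution, which by the Baer--Suzuki Theorem inverts an element of some odd prime order $q_i$. So $K$ has a subgroup $(\prod_iC_{q_i})\rtimes C_2^s$ with faithful action, whence $s\leq d$. The kernel of the permutation action of $K$ on the $T_i$ is soluble modulo the socle, since the $T_i$ have soluble outer automorphism groups. This kernel has index at most $s!$, and (i) follows.

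(ii) Use the notation of Lemma~\ref{faithful}. By that lemma, every elementary abelian subgroup of $F_2/F$ has rank at most $d$. So by Theorem~\ref{facts}(iv) the nilpotent group $F_2/F$ is generated by $r=r(d)$ elements. By Theorem~\ref{facts}(ii), applied to $K/F$, the group $K/F_2$ embeds in a direct product of groups $\GL_r(p)$. Its derived length is therefore bounded, by Theorem~\ref{facts}(iii).
\end{proof}

{\em Proof of Theorem~\ref{main}.} By Proposition~\ref{rank}, $G$ has finite coprime rank $d$. By Lemma~\ref{finite}(i) we may choose an open normal subgroup $K$ such that $G/K$ has as many non-abelian composition factors as possible. Then $K$ is prosoluble. By Lemma~\ref{finite}(ii) its finite continuous quotients have bounded Fitting height, so the lower Fitting series of $K$ is a finite series of closed characteristic subgroups, ending in $1$, with pronilpotent factors. Put $F:=F(K)$ and $F_2/F:=F(K/F)$, and let $S_p$ be the Sylow $p$-subgroup of $F_2/F$. By Lemma~\ref{faithful}, a choice of Sylow $p$-subgroup $P$ of $F_2$ gives a faithful action of $S_p\cong P/O_p(F)$ on $O_{p'}(F)$.

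\smallskip

{\em Claim 1.} Each $S_p$ is finite.

{\em Proof of Claim.} Let $Q:=O_{p'}(F)$. Then $S_p$ is the inverse limit of the groups which it induces on the finite quotients $Q/(Q\cap U)$, for $U$ open and normal in $G$. The elementary abelian subgroups of these induced groups have rank at most $d$. So by Theorem~\ref{facts}(iv), $S_p$ is a pro-$p$ group of finite rank, and is therefore virtually torsion-free \cite[Chapter 4]{ddms}. If it were infinite, some $a\in P$ would induce an automorphism of $Q$ of infinite order. This contradicts Proposition~\ref{cyclic}.

\smallskip

{\em Claim 2.} $S_p=1$ for all but finitely many $p$.

{\em Proof of Claim.} Suppose not. For each $p$ with $S_p\neq1$ choose a prime $q(p)\neq p$ such that $S_p$ acts non-trivially on $O_{q(p)}(F)$; by conjugacy, this property does not depend on the choice of $P$. There is an infinite set $\pi$ of such primes $p$ with $q(p)\notin\pi$ for all $p\in\pi$. Indeed, if the map $q$ has an infinite fibre we take that fibre. Otherwise we choose the members of $\pi$ one at a time, each choice excluding only finitely many primes.

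Let $Q:=O_{\pi'}(F)$, and let $L$ be a Hall $\pi$-subgroup of the prosoluble group $F_2$. Then $L$ acts on $Q$ through $L/O_\pi(F)\cong\prod_{p\in\pi}S_p$, and each factor acts non-trivially. Choose $a\in L$ so that, for every $p\in\pi$, its component in $S_p$ acts non-trivially on $Q$. If $a^k$ centralises $Q$, then so does each of its components, and hence $k$ is divisible by every prime in $\pi$. So $k=0$, again contradicting Proposition~\ref{cyclic}.

\smallskip

Thus $\bar K:=K/F$ has finite Fitting subgroup, and $C:=C_{\bar K}(F(\bar K))$ has finite index in $\bar K$. We have $C=Z(F(\bar K))$. For otherwise, the last non-trivial term of the lower Fitting series of $C/Z(F(\bar K))$ would have as preimage a pronilpotent normal subgroup of $\bar K$ not contained in $F(\bar K)$. Hence $\bar K$ is finite, and $N:=F$ is an open normal pronilpotent subgroup of $G$.

It remains to show that only finitely many Sylow subgroups of $N$ are non-abelian. Suppose that there are at least $n^2$ of them, say $R_{ij}$ for $1\leq i,j\leq n$, and choose non-commuting $x_{ij},y_{ij}\in R_{ij}$. Put $H_i:=\prod_jR_{ij}$ and $e_i:=\prod_jy_{ij}$. The elements $[x_{ij},e_i]=[x_{ij},y_{ij}]$ are non-trivial and lie in different Sylow subgroups, so are distinct. By Lemma~\ref{blocks}(i), $\phi_1$ has an $n$-array. As $\Th(G)$ is NTP$_2$, this bounds $n$. We take $P_1,\ldots,P_t$ to be the non-abelian Sylow subgroups of $N$, and $A$ to be the product of the others. \hfill$\Box$

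\section{Finite rank, profinite completions, and finite groups}

We give three applications. The first needs the following consequence of work of du Sautoy \cite{dus}, set out in \cite[Sections 3 and 4]{mt2}. Every uniformly powerful pro-$p$ group is isomorphic to a group definable in the NIP structure $\Zz_p^{\rm an}$, in such a way that each of its continuous automorphisms is definable. We also use that an abelian group with finitely many named automorphisms is a module, and so is stable.

\medskip

{\em Proof of Corollary~\ref{finrank}.} The implication (i)$\Rightarrow$(ii) is general, and (ii)$\Rightarrow$(iii) follows from Theorem~\ref{main}. For (iii)$\Rightarrow$(i) we argue as in \cite[Section 4]{mt2}, with one additional factor. By (iii), $G$ has an open normal subgroup $N=P_1\times\cdots\times P_t\times A$ as in Theorem~\ref{main}, and each factor is normal in $G$. A pro-$p$ group of finite rank has a characteristic open uniformly powerful subgroup \cite[Chapter 4]{ddms}, so we may suppose that each $P_i$ is uniformly powerful.

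Fix a transversal $T$ to $N$ in $G$. The multiplication of $G$ is determined by that of $N$, the finitely many automorphisms of $N$ induced by $T$, and a finite factor set. So $G$ is interpretable, with parameters, in the disjoint union of the structures $\Zz_{p_i}^{\rm an}$ and the group $A$ expanded by the automorphisms induced by $T$. This disjoint union is NIP. \hfill$\Box$

\begin{corollary}
Let $\Gamma$ be a finitely generated linear group. Then its profinite completion $\hat\Gamma$ has NTP$_2$ theory if and only if $\Gamma$ is virtually abelian.
\end{corollary}

\begin{proof}
If $\Gamma$ is virtually abelian then so is $\hat\Gamma$, which is therefore interpretable in a module, as above. Conversely, suppose that $\Th(\hat\Gamma)$ is NTP$_2$. By Theorem~\ref{main}, $\Gamma$ has a subgroup $\Delta$ of finite index such that $\hat\Delta$ is pronilpotent and has only finitely many non-abelian Sylow subgroups. A finitely generated linear group whose finite quotients are all nilpotent is itself nilpotent \cite[Chapter 4]{wehr}. So, passing to a further subgroup of finite index, we may suppose that $\Delta$ is torsion-free nilpotent. By \cite{gruenberg}, $\Delta$ then embeds in its pro-$p$ completion for every $p$. This completion is the Sylow $p$-subgroup of $\hat\Delta$, so $\Delta$ is abelian.
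\end{proof}

Finally, the bounds in Sections 2 and 4 are uniform, so they also apply to classes of finite groups. In the following, the new assertion is the one on Fitting height; for the composition factors compare \cite{mt1} and \cite[Section 4.2]{survey}.

\begin{corollary}\label{classes}
Let $\mathcal C$ be a class of finite groups all of whose infinite ultraproducts have NTP$_2$ theory. Then there is $c\in{\mathbb N}$ such that each $K\in\mathcal C$ has at most $c$ non-abelian composition factors, and every soluble subgroup of $K$ has Fitting height at most $c$.
\end{corollary}

\begin{proof}
The existence of an $n$-array for a given formula is expressed by a sentence. So by \L o\'s's Theorem there is $n$ such that neither $\phi_1$ nor $\phi_2$ has an $n$-array in any member of $\mathcal C$. By statement $(*)$ of Section 2, the members of $\mathcal C$ and their subgroups have coprime rank less than $2n^3$. Now apply Lemma~\ref{finite}.
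\end{proof}

If the ultraproducts are NIP, then by \cite[Proposition 1.2]{mt1} the soluble radicals of the members of $\mathcal C$ have bounded index. In that case each member of $\mathcal C$ has a soluble normal subgroup whose index and Fitting height are both bounded in terms of $\mathcal C$.

\end{document}
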